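\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\embdim}{emb\,dim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Double annihilators and the canonical trace}
\author{Claude}
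\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke and Vraciu asked whether an artinian local ring $(R,\mm)$ with
$0:(0:I)\subseteq I:\mm$ for all ideals $I$ must be nearly Gorenstein, that is,
whether the trace of its canonical module must contain $\mm$. We show that the
answer is negative. The trace always contains $\mm^2$, and it can be equal to
$\mm^2$, already for an algebra with Hilbert function $(1,4,3)$. There are
counterexamples of each Cohen--Macaulay type at least three. For rings of type
two the answer is positive, and the same is true for the corresponding question
about Cohen--Macaulay rings of positive dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper compares two conditions which express that a Cohen--Macaulay local
ring $(R,\mm)$ with canonical module $\omega_R$ is close to being Gorenstein.
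One of them concerns the homomorphisms from $\omega_R$ to $R$, and the other one
concerns the ideals of $R$.

The images of all homomorphisms $\omega_R\to R$ generate an ideal
$\tr(\omega_R)$, the canonical trace. Its zero set is the non-Gorenstein locus of
$R$, see \cite[Lemma 2.1]{HHS}. Following Herzog, Hibi and Stamate \cite{HHS},
one says that $R$ is \emph{nearly Gorenstein} if $\mm\subseteq\tr(\omega_R)$.

On the other hand, an artinian local ring is Gorenstein precisely when
$0:(0:I)=I$ for all ideals $I$. Huneke and Vraciu \cite{HV} considered the
following weaker property, in any dimension:
\begin{equation}\tag{HV}
Q:(Q:I)\subseteq I:\mm \quad
\text{for all parameter ideals $Q$ and all ideals $I\supseteq Q$.}
\end{equation}
For artinian rings $Q=0$, and (HV) says that $\mm$ annihilates $(0:(0:I))/I$
for all $I$. Striuli and Vraciu \cite{SV} studied the homological properties of
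these artinian rings and called them almost Gorenstein. We avoid this name, since
it is also used for the different class of rings introduced in \cite{BF} and
\cite{GTT}.

By \cite[Proposition 1.1]{HV}, nearly Gorenstein rings satisfy (HV). In
\cite[Section~1]{HV} Huneke and Vraciu ask for the converse:
\begin{quote}
\emph{If an artinian local ring satisfies {\rm (HV)}, does its canonical trace
contain the maximal ideal?}
\end{quote}
The closest result known to us is due to Dao, Kobayashi and Takahashi
\cite[Theorem~1.1]{DKT}. They showed that $\tr(\omega_R)$ is the common
annihilator of the modules $\Ext^1_R(M,R)$, where $M$ runs over all maximal
Cohen--Macaulay modules. For an artinian ring one has
$(0:(0:I))/I\cong\Ext^1_R(\Tr(R/I),R)$, where $\Tr$ denotes the Auslander
transpose. The question is therefore whether the transposes of cyclic modules
suffice to test the nearly Gorenstein property.

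We show that they do not suffice, and we determine the best power of $\mm$ for
which the statement is true: a ring which satisfies (HV) has
$\mm^2\subseteq\tr(\omega_R)$, and equality occurs.

In Section~\ref{sec:basic} we introduce the ideal $\fd(R)$ of all elements which
multiply $Q:(Q:I)$ into $I$ for all $Q$ and $I$. Thus (HV) means that
$\mm\subseteq\fd(R)$. Proposition~\ref{prop:formula} identifies $\fd(R)$ with the
set of elements which belong to the trace of $\omega_R\otimes_R G$ for each
artinian Gorenstein quotient $G$ of $R$. All of our positive results rest on this
description.

Section~\ref{sec:bounds} contains the lower bounds for the canonical trace. In
Theorem~\ref{thm:cube} we prove that
$\fd(R)^3\subseteq\tr(\omega_R)\subseteq\fd(R)$, and in Theorem~\ref{thm:square}
that (HV) implies $\mm^2\subseteq\tr(\omega_R)$. The exponents do not depend on
the type, the dimension or the embedding dimension of $R$.

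In Section~\ref{sec:positive} we consider situations in which (HV) does imply
that $R$ is nearly Gorenstein. With the help of Hochster's theorem on
approximately Gorenstein rings \cite{Ho} we show in Theorem~\ref{thm:posdim} that
this is so whenever $\dim R>0$. It is also the case if the type or the embedding
dimension of $R$ is at most two, see Proposition~\ref{prop:typetwo} and
Corollary~\ref{cor:embdim}.

The counterexamples are constructed in Section~\ref{sec:examples}. To two
self-adjoint operators we attach an algebra with $\mm^3=0$. Its canonical trace
is the socle if the commutator of the operators is invertible, while (HV) follows
from a condition on their kernels and their invariant subspaces. A pair of
weighted shifts meets both requirements. By Theorem~\ref{thm:examples} one
obtains counterexamples of each type at least three, for which the colength of
the canonical trace is arbitrarily large. The smallest one is
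\[
K[x_1,x_2,x_3,x_4]/(x_1^2,\ x_1x_2,\ x_3x_4,\ x_4^2,\
x_2^2-\gamma x_1x_3,\ x_2x_3-x_1x_4,\ x_3^2-x_2x_4),
\]
where $K$ is a field and $\gamma\in K\setminus\{0,1\}$.

\section{Traces over Gorenstein quotients}
\label{sec:basic}

Throughout the paper $(R,\mm)$ is a Cohen--Macaulay local ring with a canonical
module $\omega=\omega_R$, and $\ell(-)$ denotes length. A parameter ideal is an
ideal generated by a system of parameters. We write $\mathcal G(R)$ for the set
of $\mm$-primary ideals $I$ such that $R/I$ is Gorenstein.

Let $M$ be a finitely generated $R$-module and $I$ an ideal. We define the ideal
$T_I(M)\supseteq I$ of $R$ by
\[
T_I(M)/I=\sum_{\varphi\in\Hom_R(M,R/I)}\varphi(M).
\]
The right hand side is the trace of $M/IM$ over $R/I$, and in particular
$T_0(M)=\tr(M)$. If $J\subseteq I$, then composition with $R/J\to R/I$ shows that
$T_J(M)\subseteq T_I(M)$.

\begin{Lemma}
\label{lem:artinrees}
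One has $\bigcap_{n\geq 1}T_{\mm^n}(M)=\tr(M)$.
\end{Lemma}

\begin{proof}
Choose a presentation $R^s\to R^r\to M\to 0$, and let $\alpha\colon R^r\to R^s$
be the transpose of the first map. By the Artin--Rees lemma there is an integer
$c$ such that $\mm^nR^s\cap\alpha(R^r)\subseteq\alpha(\mm^{n-c}R^r)$ for all
$n\geq c$.

A homomorphism $M\to R/\mm^n$ is given by a vector $u\in R^r$ with
$\alpha(u)\in\mm^nR^s$, and its image is generated by the classes of the entries
of $u$. For $n\geq c$ we may write $u=u'+u''$ with $\alpha(u')=0$ and
$u''\in\mm^{n-c}R^r$. The vector $u'$ defines a homomorphism $M\to R$, so its
entries lie in $\tr(M)$. Hence
\[
\tr(M)\subseteq T_{\mm^n}(M)\subseteq\tr(M)+\mm^{n-c},
\]
and Krull's intersection theorem gives the assertion.
\end{proof}

\begin{Definition}
We set
\[
\fd(R)=\bigcap_{Q}\ \bigcap_{I\supseteq Q}\ I:\bigl(Q:(Q:I)\bigr),
\]
where $Q$ runs over the parameter ideals of $R$, and $I$ over the ideals
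containing $Q$.
\end{Definition}

The ring $R$ satisfies (HV) if and only if $\mm\subseteq\fd(R)$. It is also
immediate from the definition that $\fd(R)$ is the intersection of the preimages
in $R$ of the ideals $\fd(R/Q)$.

When $R$ is artinian, $\omega$ is the injective hull of the residue field, and we
shall use Matlis duality in the following form, see \cite[Section 3.2]{BH}. The
module $\omega$ is faithful, its socle is simple, and each of its endomorphisms
is multiplication by an element of $R$. The assignments $I\mapsto 0:_\omega I$
and $N\mapsto\Ann N$ are inverse bijections between the ideals of $R$ and the
submodules of $\omega$. Moreover, $0:_\omega I$ is the canonical module of $R/I$.
It follows that
\[
\mathcal G(R)=\{\Ann w\colon\ 0\neq w\in\omega\},
\]
and that $0:_\omega\Ann w=Rw$ for all $w\in\omega$.

\begin{Lemma}
\label{lem:matlis}
Let $R$ be artinian, let $I$ be an ideal, and let $x\in R$.
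\begin{enumerate}
\item[{\rm (i)}] One has $x\,(0:(0:I))\subseteq I$ if and only if
$x\,(0:_\omega I)\subseteq(0:I)\,\omega$.
\item[{\rm (ii)}] If $I=\Ann w$ with $0\neq w\in\omega$, then
$x\in T_I(\omega)$ if and only if $xw\in(0:I)\,\omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $J=0:(0:I)$. Since $\omega$ is faithful, the annihilator of
$(0:I)\,\omega$ is $J$, and so $(0:I)\,\omega=0:_\omega J$. Thus
$x\,(0:_\omega I)\subseteq(0:I)\,\omega$ if and only if $xJ$ annihilates
$0:_\omega I$. This means that $xJ\subseteq I$.

(ii) A homomorphism from $\omega$ to $Rw=0:_\omega I$ is multiplication by an
element $a\in R$ with $aI\omega=0$, that is, with $a\in 0:I$. Hence the images of
these homomorphisms add up to $(0:I)\,\omega$. The isomorphism $R/I\to Rw$ which
sends $1$ to $w$ now shows that $T_I(\omega)\,w=(0:I)\,\omega$. Since
$T_I(\omega)$ contains $\Ann w$, the claim follows.
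\end{proof}

\begin{Proposition}
\label{prop:formula}
One has
\[
\fd(R)=\bigcap_{I\in\mathcal G(R)}T_I(\omega).
\]
In particular, $\tr(\omega)\subseteq\fd(R)$.
\end{Proposition}

\begin{proof}
Assume first that $R$ is artinian. By Lemma~\ref{lem:matlis} we have
$I:(0:(0:I))=T_I(\omega)$ for each $I\in\mathcal G(R)$, and so the left hand side
is contained in the right hand side.

Conversely, let $x$ belong to the right hand side, and let $I$ be any ideal. If
$0\neq w\in 0:_\omega I$, then $I\subseteq\Ann w$, and
Lemma~\ref{lem:matlis}(ii) gives
\[
xw\in(0:\Ann w)\,\omega\subseteq(0:I)\,\omega.
\]
By Lemma~\ref{lem:matlis}(i) we get $x\,(0:(0:I))\subseteq I$. Hence
$x\in\fd(R)$.

Now let $R$ have arbitrary dimension. For a parameter ideal $Q$, the canonical
module of $R/Q$ is $\omega/Q\omega$, see \cite[Theorem 3.3.5]{BH}. By the
artinian case, the preimage of $\fd(R/Q)$ in $R$ is the intersection of the
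ideals $T_I(\omega)$ with $Q\subseteq I\in\mathcal G(R)$. Each ideal in
$\mathcal G(R)$ contains a parameter ideal, so the formula follows by
intersecting over all $Q$.
\end{proof}

The inclusion $\tr(\omega)\subseteq\fd(R)$ contains the result
\cite[Proposition 1.1]{HV} that nearly Gorenstein rings satisfy (HV).

\section{Lower bounds for the canonical trace}
\label{sec:bounds}

The elements of $\fd(R)$ come from homomorphisms of $\omega$ into quotients of
$R$. In this section we use them to produce homomorphisms into $R$ itself. For an
artinian ring $R$ we set
\[
\fb=\sum_{I\in\mathcal G(R)}(0:I),
\]
and we abbreviate $\fd=\fd(R)$.

\begin{Lemma}
\label{lem:three}
Let $R$ be artinian. Then the following hold:
\begin{enumerate}
\item[{\rm (i)}] $\fd\fb\subseteq\tr(\omega)$;
\item[{\rm (ii)}] $\fd\omega\subseteq\fb\omega$;
\item[{\rm (iii)}] if $\fa$ and $\fc$ are ideals with
$\fa\omega\subseteq\fc\omega$, then $\fd\fa\subseteq\fc$.
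\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $x\in\fd$, $I\in\mathcal G(R)$ and $b\in 0:I$. By
Proposition~\ref{prop:formula} we can write $x+I=\sum_i\varphi_i(w_i)$ with
$\varphi_i\in\Hom_R(\omega,R/I)$ and $w_i\in\omega$. Since $bI=0$, multiplication
by $b$ induces a homomorphism $\beta\colon R/I\to R$. Therefore
$bx=\sum_i(\beta\circ\varphi_i)(w_i)$ belongs to $\tr(\omega)$.

(ii) Let $x\in\fd$ and $0\neq w\in\omega$. Then $\Ann w\in\mathcal G(R)$, and
$xw\in(0:\Ann w)\,\omega\subseteq\fb\omega$ by Proposition~\ref{prop:formula} and
Lemma~\ref{lem:matlis}(ii).

(iii) Since $\omega$ is faithful,
$0:\fc=\Ann(\fc\omega)\subseteq\Ann(\fa\omega)=0:\fa$. Hence
$\fa\subseteq 0:(0:\fc)$, and by definition $\fd$ multiplies the latter ideal
into $\fc$.
\end{proof}

\begin{Theorem}
\label{thm:cube}
For any Cohen--Macaulay local ring $R$ with a canonical module one has
\[
\fd(R)^3\subseteq\tr(\omega)\subseteq\fd(R).
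\]
\end{Theorem}

\begin{proof}
The second inclusion is part of Proposition~\ref{prop:formula}. If $R$ is
artinian, then parts (ii) and (i) of Lemma~\ref{lem:three} give
\[
\fd^2\omega\subseteq\fd\fb\omega\subseteq\tr(\omega)\,\omega,
\]
and part (iii) yields $\fd^3\subseteq\tr(\omega)$.

In general, given $n\geq 1$, we choose a parameter ideal $Q\subseteq\mm^n$. The
image of $\fd(R)$ in $R/Q$ lies in $\fd(R/Q)$. Hence the artinian case shows that
$\fd(R)^3\subseteq T_Q(\omega)\subseteq T_{\mm^n}(\omega)$. It remains to apply
Lemma~\ref{lem:artinrees}.
\end{proof}

When $\fd(R)$ contains the maximal ideal, the exponent can be lowered.

\begin{Theorem}
\label{thm:square}
If $R$ satisfies {\rm (HV)}, then $\mm^2\subseteq\tr(\omega)$.
\end{Theorem}

\begin{proof}
Assume first that $R$ is artinian. We may suppose that $R$ is not Gorenstein.
Then $0\notin\mathcal G(R)$, and so $\fb\subseteq\mm$. Since $\mm\subseteq\fd$,
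Lemma~\ref{lem:three} gives
\[
\mm\fb\subseteq\tr(\omega)\quad\text{and}\quad\mm\omega=\fb\omega.
\]
Choose $b_1,\dots,b_r\in\fb$ whose classes form a basis of $(\fb+\mm^2)/\mm^2$,
and let $\fc=(b_1,\dots,b_r)$. Then $\fb\subseteq\fc+\mm^2$, and therefore
$\mm\omega=\fc\omega+\mm^2\omega$. By Nakayama's lemma, $\mm\omega=\fc\omega$.
Now Lemma~\ref{lem:three}(iii), applied with $\fa=\mm$, shows that
$\mm^2\subseteq\fc$.

The elements $b_i$ are linearly independent modulo $\mm^2$. Thus if
$\sum_ia_ib_i\in\mm^2$, then all $a_i$ lie in $\mm$. It follows that
\[
\mm^2=\fc\cap\mm^2=\mm\fc\subseteq\mm\fb\subseteq\tr(\omega).
\]

If $R$ has positive dimension, then $R/Q$ satisfies (HV) for each parameter ideal
$Q$. Hence $\mm^2\subseteq T_Q(\omega)$ for all $Q$, and we conclude with
Lemma~\ref{lem:artinrees} as before.
\end{proof}

The colength of the canonical trace is called the residue of $R$ in \cite{HHS},
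and is denoted $\res(R)$.

\begin{Corollary}
\label{cor:res}
If $R$ satisfies {\rm (HV)}, then $R$ is Gorenstein on the punctured spectrum,
and $\res(R)\leq\embdim R+1$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:square} no prime ideal $P\neq\mm$ contains $\tr(\omega)$, so
$R_P$ is Gorenstein by \cite[Lemma 2.1]{HHS}. Moreover,
$\res(R)\leq\ell(R/\mm^2)=\embdim R+1$.
\end{proof}

We shall see in Theorem~\ref{thm:examples} that equality can hold in
Theorem~\ref{thm:square} and in Corollary~\ref{cor:res}.

\section{Rings of positive dimension and rings of type two}
\label{sec:positive}

Hochster \cite{Ho} calls a local ring \emph{approximately Gorenstein} if each
power of its maximal ideal contains an ideal which defines an artinian Gorenstein
quotient. A local ring has this property if and only if its completion does. By
\cite[Theorem 1.6]{Ho}, a complete local ring $S$ is approximately Gorenstein if
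$\dim S/P\geq 2$ for all associated primes $P$ of $S$. In particular, all
Cohen--Macaulay local rings of dimension at least two are approximately
Gorenstein.

\begin{Proposition}
\label{prop:equal}
Assume that $\dim R\geq 2$, or that $\dim R=1$ and $R$ is generically Gorenstein.
Then $\fd(R)=\tr(\omega)$.
\end{Proposition}

\begin{proof}
In both cases $R$ is approximately Gorenstein. In the first case this is
Hochster's theorem. In the second case $\omega$ is isomorphic to an ideal $C$ of
$R$. If $z\in\mm$ is a regular element, then $z^nC\subseteq\mm^n$ is a proper
ideal isomorphic to $\omega$, and so $R/z^nC$ is an artinian Gorenstein ring. For
both facts see \cite[Proposition 3.3.18]{BH}.

For each $n$ we may therefore choose $I_n\in\mathcal G(R)$ with
$I_n\subseteq\mm^n$. By Proposition~\ref{prop:formula},
\[
\tr(\omega)\subseteq\fd(R)\subseteq T_{I_n}(\omega)\subseteq T_{\mm^n}(\omega),
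\]
and the assertion follows from Lemma~\ref{lem:artinrees}.
\end{proof}

\begin{Theorem}
\label{thm:posdim}
Let $\dim R>0$. Then the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $R$ is nearly Gorenstein;
\item[{\rm (ii)}] $R$ satisfies {\rm (HV)}.
\end{enumerate}
\end{Theorem}

\begin{proof}
We already know that (i) implies (ii). If (ii) holds, then $R$ is generically
Gorenstein by Corollary~\ref{cor:res}, because $\dim R>0$. Hence
$\mm\subseteq\fd(R)=\tr(\omega)$ by Proposition~\ref{prop:equal}.
\end{proof}

The type of $R$ is the minimal number of generators of $\omega$. For generically
Gorenstein rings, the second equality in the next result is
\cite[Corollary 3.4]{HHS}.

\begin{Proposition}
\label{prop:typetwo}
Let $R$ be of type $2$, and let $\fa$ be the ideal generated by the entries of a
minimal presentation matrix of $\omega$. Then
\[
\fd(R)=\tr(\omega)=\fa.
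\]
In particular, $R$ satisfies {\rm (HV)} if and only if it is nearly Gorenstein.
\end{Proposition}

\begin{proof}
Let $w_1,w_2$ generate $\omega$, and let $aw_1+bw_2=0$ and $a'w_1+b'w_2=0$ be two
relations. By Cramer's rule, $a'b-ab'$ annihilates the faithful module $\omega$,
and so it is zero. Hence $w_1\mapsto b$, $w_2\mapsto-a$ defines a homomorphism
$\omega\to R$. Together with Proposition~\ref{prop:formula} this gives
$\fa\subseteq\tr(\omega)\subseteq\fd(R)$.

It remains to prove that $\fd(R)\subseteq\fa$. The ideal $\fa$ is the
intersection of the ideals $\fa+Q$, where $Q$ runs over the parameter ideals, and
a presentation of $\omega$ reduces modulo $Q$ to a presentation of
$\omega_{R/Q}$. Thus we may assume that $R$ is artinian.

Let $x\in\fd(R)$ and $I=\Ann w_1$. By Proposition~\ref{prop:formula} and
Lemma~\ref{lem:matlis}(ii) there are $c_1,c_2\in 0:I$ with
$xw_1=c_1w_1+c_2w_2$. This relation shows that $x-c_1\in\fa$. Furthermore,
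$c_1w_2\in 0:_\omega I=Rw_1$. So $c_1$ is a coefficient of a relation as well,
and we get $x\in\fa$.
\end{proof}

In the next proof the trace is bounded by passing to a quotient whose maximal
ideal is principal. Such quotients are used in the same way by Miyashita
\cite[Section~3]{Mi} for rings defined by powers of ideals.

\begin{Corollary}
\label{cor:embdim}
Let $\embdim R\leq 2$. Then $R$ satisfies {\rm (HV)} if and only if it is nearly
Gorenstein.
\end{Corollary}

\begin{proof}
Suppose that $R$ satisfies (HV), and let $t$ be its type. By
Theorem~\ref{thm:posdim} we may assume that $R$ is artinian, and also that it is
not Gorenstein. Then $\mm$ is minimally generated by two elements $x,y$. In view
of Proposition~\ref{prop:typetwo} it suffices to show that $t\leq 2$.

The ring $G=R/(x)$ is a principal ideal ring, so $(x)\in\mathcal G(R)$. Let
$s=\ell(G)$. The module $\omega/x\omega$ is the Matlis dual of $0:x$, and hence
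has length $\ell(0:x)=\ell(R/(x))=s$. It is a direct sum of $t$ nonzero cyclic
$G$-modules, each of which must have length at most $s-t+1$. Therefore
$y^{s-t+1}$ annihilates $\omega/x\omega$, and any homomorphism $\omega\to G$ has
its image in $0:_Gy^{s-t+1}=y^{t-1}G$. By Proposition~\ref{prop:formula},
\[
\mm\subseteq T_{(x)}(\omega)\subseteq(x,y^{t-1}),
\]
which forces $t\leq 2$.
\end{proof}

\section{Artinian algebras which are not nearly Gorenstein}
\label{sec:examples}

Let $K$ be a field, and let $V\neq 0$ be a finite dimensional $K$-vector space
with a nondegenerate symmetric bilinear form $\langle\ ,\ \rangle$. Let $A$ and
$B$ be endomorphisms of $V$ which are self-adjoint for this form. We fix an
integer $t\geq 3$ and a vector space $W$ with basis $e_0,\dots,e_{t-1}$. On
\[
R=R_t(A,B)=K\oplus V\oplus W
\]
we define a $K$-bilinear multiplication with identity $1\in K$ by $VW=WV=WW=0$
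and
\begin{equation}
\label{eq:product}
uv=\langle u,v\rangle e_0+\langle Au,v\rangle e_1+\langle Bu,v\rangle e_2
\qquad\text{for } u,v\in V.
\end{equation}
It is commutative because $A$ and $B$ are self-adjoint, and it is associative
because any product of three elements of $V\oplus W$ vanishes. Thus $R$ is an
artinian local $K$-algebra with $\mm=V\oplus W$ and $\mm^3=0$. Since the form is
nondegenerate, $\Soc R=W$. Hence $R$ has type $t$.

We call the component in $V$ of an element of $\mm$ its \emph{linear part}. The
product of two elements of $\mm$ is the product of their linear parts.

\begin{Proposition}
\label{prop:trace}
If $AB-BA$ is invertible, then $\tr(\omega_R)=W$.
\end{Proposition}

\begin{proof}
The module $\omega$ surjects onto $K$, so each element of the socle lies in the
image of a homomorphism $\omega\to R$. Thus $W\subseteq\tr(\omega)$.

For the other inclusion we identify $\omega$ with $\Hom_K(R,K)$. Let
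$w_0,\dots,w_{t-1}\in\omega$ be the linear forms which vanish on $K\oplus V$ and
restrict on $W$ to the basis dual to $e_0,\dots,e_{t-1}$. They generate $\omega$,
because restriction to the socle identifies $\omega/\mm\omega$ with
$\Hom_K(W,K)$.

For $v\in V$ the linear form $vw_i$ vanishes on $K\oplus W$, and it sends
$u\in V$ to the coefficient of $e_i$ in $vu$. By \eqref{eq:product} we obtain the
relations
\begin{equation}
\label{eq:relations}
vw_1=(Av)w_0,\qquad vw_2=(Bv)w_0,\qquad vw_i=0\quad\text{for } i\geq 3.
\end{equation}

Let $\varphi\colon\omega\to R$ be a homomorphism. If it were surjective, it would
be an isomorphism, since $\ell(\omega)=\ell(R)$. As $R$ is not Gorenstein, we have
$\varphi(\omega)\subseteq\mm$. Let $u_i\in V$ be the linear part of
$\varphi(w_i)$. Applying $\varphi$ to \eqref{eq:relations} we get, for all
$v\in V$,
\begin{equation}
\label{eq:images}
vu_1=(Av)u_0,\qquad vu_2=(Bv)u_0,\qquad vu_i=0\quad\text{for } i\geq 3.
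\end{equation}
The coefficients of $e_0$ in these equations show that
\[
u_1=Au_0,\qquad u_2=Bu_0,\qquad u_i=0\quad\text{for } i\geq 3.
\]
The coefficient of $e_2$ in the first equation of \eqref{eq:images} gives
$\langle Bv,u_1\rangle=\langle BAv,u_0\rangle$ for all $v$, that is,
$Bu_1=ABu_0$. Hence $BAu_0=ABu_0$, and our hypothesis implies $u_0=0$. It follows
that all $u_i$ vanish, and so $\varphi(\omega)\subseteq W$.
\end{proof}

\begin{Proposition}
\label{prop:HV}
Assume that
\begin{enumerate}
\item[{\rm (a)}] $\dim_K\Ker(\lambda_0\,\mathrm{id}+\lambda_1A+\lambda_2B)\leq 1$
for all nonzero $(\lambda_0,\lambda_1,\lambda_2)\in K^3$;
\item[{\rm (b)}] no two-dimensional subspace of $V$ is invariant under both $A$
and $B$.
\end{enumerate}
Then $R$ satisfies {\rm (HV)}.
\end{Proposition}

\begin{proof}
We have to show that $\mm\,(0:(0:I))\subseteq I$ for each ideal $I$. This is
clear for $I=0$ and $I=R$, so let $0\neq I\subseteq\mm$. Let $U\subseteq V$ be
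the space of linear parts of the elements of $I$, and set
\[
U'=\{v\in V\colon vU=0\},\qquad U''=\{y\in V\colon yU'=0\}.
\]
Then $0:I=U'\oplus W$ and $0:(0:I)=U''\oplus W$. Writing $VU$ for the linear span
of the products $vu$ with $v\in V$ and $u\in U$, we have $VU=\mm I\subseteq I$
and $VU''=\mm\,(0:(0:I))$. It is therefore enough to prove that
$VU''\subseteq VU$.

Both spaces lie in $Ke_0+Ke_1+Ke_2$. If $VU$ is all of this space, there is
nothing to prove. Otherwise there is a nonzero linear form on $Ke_0+Ke_1+Ke_2$
which vanishes on $VU$. Let $\lambda_i$ be its value at $e_i$, and let
$\theta=\lambda_0\,\mathrm{id}+\lambda_1A+\lambda_2B$. By \eqref{eq:product} we
have $\langle\theta u,v\rangle=0$ for all $u\in U$ and $v\in V$. Thus
$U\subseteq\Ker\theta$, and $\dim_KU\leq 1$ by (a). We claim that in this case
$U''=U$.

Let $Y=U+AU+BU$. By \eqref{eq:product}, $U'$ is the orthogonal space $Y^\perp$.
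Since $Y^{\perp\perp}=Y$, the same formula shows that
\begin{equation}
\label{eq:double}
U''=\{y\in V\colon\ y,\,Ay,\,By\in Y\}.
\end{equation}
If $U=0$, then $Y=0$, and so $U''=0$. Suppose now that $U=Ku$ with $u\neq 0$. The
equation $\theta u=0$ is a nontrivial linear relation between $u$, $Au$ and $Bu$.
Hence $\dim_KY\leq 2$. If there were an element $y\in U''\setminus U$, then
$Y=Ku+Ky$, and by \eqref{eq:double} this space would be invariant under $A$ and
$B$. This contradicts (b). Hence $U''=U$, and the proof is complete.
\end{proof}

We can now answer the question of Huneke and Vraciu.

\begin{Theorem}
\label{thm:examples}
Let $K$ be a field with more than two elements, let $n\geq 4$ be even, and let
$t\geq 3$. There exists an artinian local $K$-algebra $(R,\mm)$ of type $t$ and
embedding dimension $n+t-3$ such that
\begin{enumerate}
\item[{\rm (i)}] $0:(0:I)\subseteq I:\mm$ for all ideals $I$ of $R$;
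\item[{\rm (ii)}] $\tr(\omega_R)=\Soc R$ and $\res(R)=n+1$. In particular, $R$ is
not nearly Gorenstein.
\end{enumerate}
For $t=3$ the algebra $R$ is standard graded with Hilbert function $(1,n,3)$, and
$\tr(\omega_R)=\mm^2$.
\end{Theorem}

\begin{proof}
Let $V$ have the basis $x_1,\dots,x_n$. We set $\langle x_i,x_j\rangle=1$ if
$i+j=n+1$, and $\langle x_i,x_j\rangle=0$ otherwise. Choose
$\gamma\in K\setminus\{0,1\}$. For $1\leq i\leq n-1$ let $c_i=1$ if $i$ is odd and
$c_i=\gamma$ if $i$ is even, and let $c_0=c_n=0$. With the convention
$x_0=x_{n+1}=0$ we define
\[
Ax_i=x_{i-1},\qquad Bx_i=c_ix_{i+1}\qquad\text{for } i=1,\dots,n.
\]
Then $\langle Ax_i,x_j\rangle$ equals $1$ if $i+j=n+2$ and is zero otherwise.
Similarly, $\langle Bx_i,x_j\rangle$ equals $c_i$ if $i+j=n$ and is zero
otherwise. Since $n$ is even, $c_i=c_{n-i}$. Hence $A$ and $B$ are self-adjoint,
and we let $R=R_t(A,B)$.

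One has $x_1x_n=e_0$, $x_2x_n=e_1$ and $x_1x_{n-1}=e_2$. Therefore
$\mm^2=Ke_0+Ke_1+Ke_2$ and $\embdim R=n+t-3$. For $t=3$ we get $W=\mm^2$, and
$K\oplus V\oplus W$ is a standard grading of $R$.

For (i) we verify the hypotheses of Proposition~\ref{prop:HV}. Let
$\theta=\lambda_0\,\mathrm{id}+\lambda_1A+\lambda_2B$, where not all $\lambda_i$
are zero. Suppose that $\lambda_2\neq 0$, and let $v=\sum_{i\leq j}v_ix_i$ with
$j<n$ and $v_j\neq 0$. The coefficient of $x_{j+1}$ in $\theta v$ is
$\lambda_2c_jv_j\neq 0$. So $\Ker\theta$ meets the hyperplane spanned by
$x_1,\dots,x_{n-1}$ only in $0$, and $\dim_K\Ker\theta\leq 1$. If $\lambda_2=0$
and $\lambda_0\neq 0$, then $\theta$ is invertible, because $A$ is nilpotent. If
$\lambda_2=\lambda_0=0$, then $\Ker\theta=Kx_1$. This proves (a).

A nonzero subspace which is invariant under the nilpotent operator $A$ contains
$\Ker A=Kx_1$. If it is also invariant under $B$, then it contains all $x_i$,
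since $c_1,\dots,c_{n-1}$ are nonzero. As $n>2$, this proves (b).

For (ii) we compute
\[
(AB-BA)x_i=(c_i-c_{i-1})x_i.
\]
The factor $c_i-c_{i-1}$ equals $1$ for $i=1$, it equals $-1$ for $i=n$, and it
equals $\pm(\gamma-1)$ for $1<i<n$. Thus $AB-BA$ is invertible, and
Proposition~\ref{prop:trace} gives $\tr(\omega_R)=W=\Soc R$. This ideal has
colength $n+1$.
\end{proof}

\begin{Example}
Let $n=4$ and $t=3$. The nonzero products of the basis elements of $V$ are
\[
x_1x_4=x_2x_3=e_0,\qquad x_2x_4=x_3^2=e_1,\qquad
x_1x_3=e_2,\qquad x_2^2=\gamma e_2.
\]
Hence the quadrics in the defining ideal of $R$ are spanned by
\[
x_1^2,\quad x_1x_2,\quad x_3x_4,\quad x_4^2,\quad
x_2^2-\gamma x_1x_3,\quad x_2x_3-x_1x_4,\quad x_3^2-x_2x_4.
\]
Six cubic monomials are not divisible by one of the first four quadrics. Modulo
the seven quadrics they vanish as well:
\begin{align*}
x_1x_3^2&=x_1x_2x_4=0, & x_2^3&=\gamma x_1x_2x_3=0, & x_2^2x_3&=\gamma x_1x_3^2=0,\\
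x_2^2x_4&=\gamma x_1x_3x_4=0, & x_2x_3^2&=x_2^2x_4=0, & x_3^3&=x_2x_3x_4=0.
\end{align*}
Thus $R$ is the algebra displayed in the introduction. It has length $8$, it
satisfies (HV), and its canonical trace is $\mm^2$.
\end{Example}

\begin{Remark}
The invertibility of $AB-BA$ is a classical condition on the net of quadrics
which defines the product \eqref{eq:product}. For $n=4$ it corresponds to the
nonvanishing of the Pfaffian which Cartwright, Erman, Velasco and Viray
\cite{CEVV} use to decide whether an algebra with Hilbert function $(1,4,3)$ is
smoothable.
\end{Remark}

\begin{Remark}
By Theorem~\ref{thm:posdim}, Proposition~\ref{prop:typetwo} and
Theorem~\ref{thm:examples}, condition (HV) implies the nearly Gorenstein property
for all rings of dimension $d$ and type $t$ if and only if $d\geq 1$ or
$t\leq 2$. As for the embedding dimension, the implication holds up to two by
Corollary~\ref{cor:embdim}, and the algebras with $n=4$ show that it fails in each
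embedding dimension at least four. We do not know whether it holds for all
artinian rings of embedding dimension three.
\end{Remark}

\end{document}
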